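# A short proof that Monroe's rule is NP-hard for single-crossing electorates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowron, Yu, Faliszewski and Elkind proved that, for single-crossing elections, winner determination is polynomial under the Chamberlin–Courant rule but NP-hard under the utilitarian Borda–Monroe rule. The difficult part is the hardness theorem. We give a short proof of it, directly from 3-dimensional matching. The proof works even when each winner represents exactly three voters.

## 1. Statement and previous work

An *election* consists of a set $C$ of candidates and a list $V$ of voters, each of whom strictly ranks $C$. It is *single-crossing* if the relative order of any two candidates changes at most once along the list. We number the positions in a ranking from $0$, so a candidate's position equals the voter's Borda dissatisfaction with that candidate.

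Given $k\le |C|$, a *Monroe assignment* is a map $V\to C$ that uses exactly $k$ candidates, called *winners*, each for $\lfloor |V|/k\rfloor$ or $\lceil |V|/k\rceil$ voters. Its *cost* is the sum, over all voters, of the position of the assigned candidate. An *optimal committee* is the set of winners of a minimum-cost assignment.

**Theorem 1.** *Finding an optimal Monroe committee is NP-hard for single-crossing elections, even when $|V|=3k$. Under the same restrictions, it is NP-complete to decide whether some Monroe assignment has cost at most a given bound.*

**Previous work.** For unrestricted preferences, hardness of Monroe's rule is due to Procaccia, Rosenschein and Zohar [3] for approval dissatisfaction, and to Betzler, Slinko and Uhlmann [4] for Borda. The latter paper also proves hardness for single-peaked elections with specially chosen dissatisfaction values.

Theorem 1, without the restriction $|V|=3k$, is due to Skowron, Yu, Faliszewski and Elkind [1]. Theirs is the simplest earlier proof I know, although I could not search the literature. It reduces from the unrestricted Borda–Monroe problem, using two gadget lemmas, eight families of candidates and five lists of voters. It then derives five structural properties of optimal assignments from a series of position estimates.

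**What is new.** The proof below needs only one family of auxiliary candidates and no exchange arguments. Two observations make this possible.

1. In 3-dimensional matching, the first coordinate supplies exactly one voter for each chosen triple. That voter can cancel the bias introduced by making all voters from the other two coordinates rank the triples identically.
2. Numerical scores need only be realized as positions *up to a constant for each voter*. We can therefore slide all the real candidates in one direction through a single list of dummies, which automatically preserves single-crossingness.

Treating elements as voters and sets as candidates is standard [3]. Padding with dummies, giving dummies their own voters, and cancelling a bias with an additional voter are ideas present in [1]. We use no result of either paper. The only external fact needed for Theorem 1 is that the following problem is NP-complete [2].

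> **3-dimensional matching.** Given disjoint sets $X,Y,Z$ of size $q$ and distinct triples $t_1,\dots,t_m\in X\times Y\times Z$, is there a *perfect matching*, that is, a set of $q$ triples covering all $3q$ elements?

We may assume $m\ge q\ge1$.

## 2. Proof of Theorem 1

### Step 1. From matchings to single-crossing scores

Let $X=\{1,\dots,q\}$, and number the triples $t_i=(x_i,y_i,z_i)$ so that $x_1\le\dots\le x_m$. List the $n=3q$ elements as $v_1,\dots,v_n$: first $Y\cup Z$ in any order, then $X$ in increasing order.

Put $T=4mq$. Each element gives each triple a nonnegative integer *score*, where lower is better:

$$
s(v,t_i)=
\begin{cases}
2i+[v\notin t_i] & \text{if } v\in Y\cup Z,\\[2pt]
4(m-i)+(T+1)(v-x_i)^2 & \text{if } v\in X.
\end{cases}
$$

Here $[v\notin t_i]$ is $0$ if $v$ occurs in $t_i$, and $1$ otherwise.

A *grouping* is a map from elements to triples that uses exactly $q$ triples, three times each. An element need not belong to its assigned triple. The score of a grouping is the sum of the scores that the elements give their assigned triples.

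**Lemma 2.**

*(a) The scores define strict rankings of the triples, and these are single-crossing along $v_1,\dots,v_n$.*

*(b) If a perfect matching exists, some grouping has score $T$.*

*(c) The triples used by any grouping of score at most $T$ form a perfect matching.*

*Proof.* (a) Fix $i<i'$. Every element of $Y\cup Z$ strictly prefers $t_i$ to $t_{i'}$, since $2i+1<2i'$. For $x\in X$,

$$
s(x,t_i)-s(x,t_{i'})=4(i'-i)+(T+1)(x_{i'}-x_i)(2x-x_i-x_{i'}).
$$

This is nonzero because $0<4(i'-i)<T+1$, and it is nondecreasing in $x$. So there are no ties, and the elements preferring $t_{i'}$ form a suffix of the list.

(b), (c) Consider a grouping in which every $x\in X$ gets a triple containing $x$. These $q$ triples are distinct, so each used triple $t_i$ receives one element of $X$ and two of $Y\cup Z$. Since $4(m-i)+2i+2i=4m$, the grouping has score

$$
T+\#\{v\in Y\cup Z: v\text{ does not belong to its assigned triple}\}. \tag{1}
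$$

Given a perfect matching, assign each element to the triple that covers it. By (1), the score is $T$.

Conversely, in a grouping of score at most $T$, every $x\in X$ gets a triple containing $x$, since any other triple alone contributes more than $T$. So (1) applies and shows that every element belongs to its assigned triple. The $q$ used triples therefore cover all elements. ∎

### Step 2. From scores to Borda positions

Define

$$
L=1+\max_{v,t}s(v,t),\qquad R=L(1+2+\dots+n),\qquad N=R+T+1.
$$

The candidates are the $m$ triples and $N$ *dummies* $d_1,\dots,d_N$. The voters, in order, are as follows.

* **Element voters $v_1,\dots,v_n$.** Voter $v_j$ puts each triple $t$ in position
$$jL+s(v_j,t)$$
and fills the remaining positions with $d_1,\dots,d_N$, in that order. The prescribed positions are distinct by Lemma 2(a). They exist because they are less than $(n+1)L\le R<N$.

* **Guards.** For $h=1,\dots,N$ in turn, there are three *guards of $d_h$*, each with the ranking
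$$
d_h\succ d_{h-1}\succ\dots\succ d_1\succ d_{h+1}\succ\dots\succ d_N\succ(\text{the triples, in }v_n\text{'s order}).
$$

Set $k=N+q$. There are $3k$ voters, so every winner must represent exactly three.

**Lemma 3.**

*(a) The election is single-crossing.*

*(b) A grouping of score $T$ extends to a Monroe assignment of cost $R+T$.*

*(c) In any Monroe assignment of cost at most $R+T$, the winning triples are exactly those used by some grouping of score at most $T$.*

*Proof.* (a) There are three kinds of pairs.

* *Two triples.* Their order changes at most once among the element voters, by Lemma 2(a), and never afterwards.
* *Two dummies $d_g,d_h$ with $g<h$.* The voters preferring $d_h$ are exactly the guards of $d_h,\dots,d_N$, who form a suffix.
* *A dummy $d_h$ and a triple $t$.* Suppose $v_j$ prefers $d_h$ to $t$. Then $d_1,\dots,d_h$ all precede $t$, so $h\le jL+s(v_j,t)<(j+1)L$. Every later element voter begins with the first $(j+1)L$ dummies, and so also prefers $d_h$. All guards prefer $d_h$ as well. Thus the voters preferring $d_h$ form a suffix.

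(b) Assign each guard to her own dummy, at cost $0$. The element voters contribute $\sum_j jL+T=R+T$.

(c) No guard is assigned to a triple, since that alone would cost at least $N>R+T$. There are $N+q$ winners and only $N$ dummies, so at least $q$ triples win. Each needs three voters, and only the $3q$ element voters are available. Hence exactly $q$ triples win, and together they represent all the element voters. This is a grouping. The element voters contribute $R$ plus its score to the cost, so its score is at most $T$. ∎

### Conclusion

We have $L=O(mq^3)$ and $N=O(mq^5)$, so the election can be built in polynomial time. By Lemmas 2 and 3, a perfect matching exists if and only if some Monroe assignment has cost at most $R+T$. An assignment can be checked in polynomial time, so the decision problem is NP-complete.

Now suppose we are given only an optimal committee. If a perfect matching exists, the optimal cost is at most $R+T$, so by Lemmas 3(c) and 2(c) the triples in the committee form a perfect matching. If none exists, they cannot form one. Inspecting the committee therefore decides the matching instance, and finding an optimal committee is NP-hard. ∎

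## 3. The companion result for Chamberlin–Courant

For completeness, we also prove the easy half of the contrast established in [1]. I claim no novelty for this section. The block structure is from [1], and the $O(nmk)$ bound is due to Constantinescu and Elkind [5].

Here $n$ and $m$ denote the numbers of voters and candidates. A *Chamberlin–Courant assignment* is any map $V\to C$ using at most $k$ candidates. The dissatisfaction $w(j,c)$ of voter $j$ with candidate $c$ is a nonnegative, nondecreasing, polynomial-time computable function of the position of $c$ in her ranking. Dissatisfactions are combined by an operation $\oplus$, which is either addition (utilitarian) or maximum (egalitarian).

**Theorem 4.** *For single-crossing elections and either choice of $\oplus$, an optimal Chamberlin–Courant assignment can be found with $O(nmk)$ arithmetic operations, given the values $w(j,c)$.*

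*Proof.* Take an optimal assignment and move each voter to her favourite winner. This does not increase the cost. Each winner's voters are now consecutive: if three voters, in list order, were assigned $c,c',c$ with $c'\ne c$, that pair would change order twice. So the sequence of assigned candidates has at most $k$ *runs*, meaning maximal constant blocks. Conversely, a sequence with at most $k$ runs uses at most $k$ candidates. It therefore suffices to optimize over such sequences.

Let $F(j,c,r)$ be the least cost of a sequence for the first $j$ voters that ends in $c$ and has at most $r$ runs. Then $F(j,c,0)=\infty$, and $F(1,c,r)=w(1,c)$ for $r\ge1$. Each later voter either continues a run or starts one, so for $j\ge2$ and $r\ge1$,

$$
F(j,c,r)=w(j,c)\oplus\min\Bigl\{F(j-1,c,r),\ \min_{c'}F(j-1,c',r-1)\Bigr\}.
$$

Computing the inner minimum once for each pair $(j,r)$ gives the stated bound. The optimum is $\min_cF(n,c,k)$, and backtracking recovers an assignment. ∎

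## References

1. P. Skowron, L. Yu, P. Faliszewski and E. Elkind. The complexity of fully proportional representation for single-crossing electorates. arXiv, July 2013. Journal version: *Theoretical Computer Science* 569, 2015.
2. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.
3. A. D. Procaccia, J. S. Rosenschein and A. Zohar. On the complexity of achieving proportional representation. *Social Choice and Welfare* 30, 2008.
4. N. Betzler, A. Slinko and J. Uhlmann. On the computation of fully proportional representation. *Journal of Artificial Intelligence Research* 47, 2013.
5. A. Constantinescu and E. Elkind. Proportional representation under single-crossing preferences revisited. *AAAI*, 2021.
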